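# Genus one fibered knots in all closed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker showed that a lens space contains at most three genus one fibered knots up to homeomorphism. We prove the same bound for every closed orientable 3-manifold and list all the manifolds that contain more than one. More precisely, we determine exactly when two closed 3-braids have homeomorphic double branched covers.

## 1. Introduction

A *GOF-knot* is the binding of an open book whose page is a once-punctured torus. Let N(M) be the number of GOF-knots in M, up to homeomorphisms of M that may reverse orientation.

**Previous results.** Morimoto [Mo] computed N for several lens spaces and asked whether it is bounded on lens spaces. Baker [B1] computed it for all of them: it is 3 for L(4,1), 2 for the other L(m,1) with m>0, and at most 1 otherwise. Baker later treated non-prime manifolds [B2], and Sekino [S] reproved both results. These results cover the manifolds with a reducible genus two Heegaard splitting.

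Baker's method uses the Birman–Menasco classification of closed 3-braids [BM], together with the fact that a lens space is the double branched cover of only one link. That fact fails for general manifolds. For hyperbolic M, bounds on the number of such links [MZ] give a non-sharp bound on N(M). Greene [G1] showed that the double branched cover determines an alternating link up to mutation among alternating links. Baldwin [Ba] computed the Heegaard Floer homology of rational homology spheres containing a GOF-knot. To my knowledge, neither the sharp bound nor the classification below was known.

**Notation.** The mapping class group of the once-punctured torus is B₃, generated by right-handed twists x, y. The element h=(xy)³ is central, and h² is the boundary twist. Let M(φ) be the oriented manifold with open book monodromy φ. It is the double branched cover of the closure of φ.

Write φ∼ψ if φ and ψ are related by conjugation and word reversal. These operations preserve the oriented manifold and the unoriented binding. Inverting every letter of φ gives its *mirror*, whose manifold is −M(φ). For manifolds, ≅ means orientation-preserving homeomorphism.

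For k∈Z, let U_k and E_k be k-surgery on the unknot and on the figure-eight knot. Let P_k=M(hy^{k−2}). For |k|≥2 this is the quotient of S³ by the binary dihedral group of order 4|k|.

**Theorem A.** *M(φ)≅M(ψ) if and only if φ∼ψ or, up to ∼, both lie in one row of the following table.*

| Oriented manifold | Monodromies | N |
|---|---|---|
| S³ | xy, xy⁻¹, x⁻¹y⁻¹ | 2 |
| RP³ | x²y, x²y⁻¹, x⁻²y, x⁻²y⁻¹ | 2 |
| U_k, k∉{0,±1,±2,±4} | xᵏy, xᵏy⁻¹ | 2 |
| U₄ | x⁴y, x⁴y⁻¹, h⁻¹y³ | 3 |
| U₋₄ | x⁻⁴y, x⁻⁴y⁻¹, hy⁻³ | 3 |
| RP³#RP³ | x²y², x²y⁻², x⁻²y⁻² | 2 |
| U_k#RP³, k∉{0,±1,±2} | xᵏy², xᵏy⁻² | 2 |
| P_k, k∉{0,±1} | hyᵏ⁻², h⁻¹yᵏ⁺² | 2 |
| E_k, k≠0 | h²xᵏy, h⁻²xᵏy⁻¹ | 2 |
| L(10,3) | hx²y⁻³, h⁻¹x³y⁻² | 1 |
| S¹×S² | y, y⁻¹ | 1 |
| (S¹×S²)#RP³ | y², y⁻² | 1 |
| E₀ | h²y, h⁻²y⁻¹ | 1 |
| torus bundle of trace −3 | h⁻²y⁵, h²y⁻⁵ | 1 |

**Theorem B.** *Every closed connected orientable 3-manifold M has N(M)≤3, with equality only for L(4,1). Moreover, N(M)=2 exactly when M is homeomorphic to one of the following:*

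1. *L(m,1) with m≥1 and m≠4;*
2. *L(m,1)#RP³ with m≥2;*
3. *P_m with m≥2;*
4. *E_m with m≥1.*

*In particular, a hyperbolic manifold contains at most one GOF-knot unless it is an integer surgery on the figure-eight knot.*

The main step also proves the following.

**Theorem C.** *Two L-spaces that contain GOF-knots are orientation-preservingly homeomorphic if and only if their d-invariants are isomorphic.*

Here the d-invariant is regarded as a function on the torsor of Spinᶜ structures. Two functions on torsors are *isomorphic* if an affine bijection carries one to the other.

The proof extends Greene's lattice gluing method [G1] to the lattices of non-alternating 3-braids. These need not come from graphs, and Greene's key surjectivity property fails for them. We show that it fails in exactly one class, and that this failure usually separates them from the alternating ones.

## 2. The coincidences in the table

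Let e(φ) be the exponent sum of φ, and let tr φ be the trace of its image in SL₂(Z). Then M(φ) is a rational homology sphere exactly when tr φ≠2, and in that case |H₁|=|2−tr φ|. The element h maps to −I, and tr(xᵖy^q)=2−pq. Conjugation by xyx exchanges x and y. The braid relation gives

$$hy^{-1}=x^2yx^2,\qquad hy^{-2}=xy^2x.\tag{1}$$

Let B(r,s,t) denote surgery on the Borromean rings. It is cyclically symmetric in r, s, t, and B(−r,−s,−t)=−B(r,s,t). We use the standard description

$$M(h^{2n}x^py^q)=B(-1/n,p,q).\tag{2}$$

The first component is the binding of the open book xᵖy^q of U_p#U_q. In particular, B(0,p,q) is the torus bundle with monodromy xᵖy^q.

Surgeries −1/n and 1 on the first and third components turn the second into a twist knot K_n⊂S³. For n≥1 this is the genus one two-bridge knot with fraction (4n+1)/2, up to mirroring. It is amphichiral only if 4≡−1 mod 4n+1, that is, only for the figure-eight knot K₁. By (2),

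$$M(h^{2n}x^ky)=S^3_k(K_n),\qquad M(h^{-2n}x^ky^{-1})=-S^3_{-k}(K_n).\tag{3}$$

Formulas (2) and (3) verify the rows E_k and all entries of the form xᵖy^q. The other coincidences arise as follows.

* By (1), hy^{k−2}=yᵏ(xy²x) and h⁻¹y^{k+2}=yᵏ(xy²x)⁻¹. Both close to the same unoriented link, the closed 2-braid T(2,k) together with its axis. This is the pretzel link with parameters (k,2,−2). Also by (1), P_{±1}=U_{±4} and P₀=RP³#RP³.
* The braid hx²y⁻³∼x³y²xy⁻¹ closes to the two-bridge link with Conway notation (3,2,1); see [B1]. Its cover L(10,3) is amphichiral because 3²≡−1 mod 10. The other entry in this row is the mirror.
* By (2), M(h⁻²y⁵)=B(0,5,1) is the torus bundle with monodromy x⁵y∼hxy⁻¹. In SL₂(Z) this element is conjugate to its mirror, so the bundle is amphichiral.

This proves the "if" part of Theorem A. Note that mirroring permutes the rows of the table.

## 3. Floer homology and cores

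Put R=x and L=y⁻¹. A *word* will mean a positive word in R and L containing both letters. By Murasugi's normal form [Mu], every 3-braid is conjugate to one of

* hʲw, with w a word;
* hʲyᵐ;
* hʲx⁻ᵖy⁻¹, with p∈{1,2,3}.

We call the following braids *cores*, and assign each a *type* η:

* h^η w, with η∈{−1,0,1};
* h^η yᵐ, with η=±1;
* for p∈{1,2,3}, the braids xᵖy and h²x⁻ᵖy⁻¹, of type 1, and their mirrors, of type −1.

By (1), hx⁻ᵖy⁻¹ is conjugate to x^{4−p}y. So every φ with tr φ≠2 is conjugate to h^{2n}γ, where γ is a core of type η and ηn≥0.

Let J₁, J₀ and J₋₁ be the right-handed trefoil, the figure-eight knot and the left-handed trefoil.

**Theorem 3.1** (Baldwin [Ba, §§3–6]). *Let γ be a core of type η. Then M(γ) is an L-space with a distinguished Spinᶜ structure s₀, and*

$$d(M(\gamma),s_0)=D(\gamma):=\frac{e(\gamma)-2\eta}{4}.$$

*The manifold M(h^{2n}γ) is −1/n surgery on the binding; identify its Spinᶜ structures with those of M(γ). The surgery does not change the graded module HF⁺ in any s≠s₀. In s₀ it gives HF⁺(S³_{−1/n}(J_η)), shifted by D(γ).*

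Let κ be the Euler characteristic of HF_red, with the towers in even degree. The standard calculations for surgeries on the knots J_η [OS1, §8] give the following.

**(F1)** If ηn≥0, then M(h^{2n}γ) and M(γ) have the same d-invariant.

**(F2)** If ηn≥0, then HF_red(M(h^{2n}γ)) has rank |n| and is supported in s₀. We have κ=−n if η=±1, and κ=n if η=0.

**(F3)** If η=1, passing from M(γ) to M(h⁻²γ) lowers d by 2 at s₀ and leaves it unchanged elsewhere.

In particular, the L-spaces among the M(φ) are exactly the manifolds of cores. Theorem C therefore follows from §2 and the next statement, which is proved in §§4–6.

**Theorem 3.2.** *If two cores have isomorphic d-invariants, then they are ∼-equivalent or lie in one row of the table.*

## 4. The lattices of a word

### 4.1 Gluing

Let Λ be a positive definite integral lattice. Let C(Λ) be the set of characteristic covectors modulo 2Λ, a torsor over Λ\*/Λ. Define

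$$m_\Lambda(c)=\min_{\chi\in c}\frac{|\chi|^2-\operatorname{rk}\Lambda}{4}.$$

A covector attaining the minimum in its class is *short*. Adding a summand Z to Λ does not change m_Λ. We call the elements of {±1}ⁿ⊂Zⁿ *cube vertices*.

Suppose Λ₁ and Λ₂ are each other's orthogonal complements in Zⁿ. Projection identifies both C(Λ₁) and C(Λ₂) with the set of all-odd vectors modulo 2(Λ₁⊕Λ₂) [G1, §2.3]. The least norm in a class c is n+4(m₁(c)+m₂(c)). Consequently:

**(P)** The projections of the cube vertices to Λ_i\* are exactly the short covectors in the classes where m₁+m₂=0.

The next lemma is a slight extension of [G1, §2.4].

**Lemma 4.1.** *Let θ:C(Λ₁)→C(Λ₂) be an affine bijection such that m₁+m₂∘θ takes nonnegative even integer values. Then Λ₁ and Λ₂ embed as each other's orthogonal complements in some Zⁿ, inducing θ.*

*Proof.* For ξ∈Λ_i\* we have

$$m_i([\chi+2\xi])-m_i([\chi])\equiv\chi\cdot\xi+|\xi|^2\pmod 2.$$

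Taking a second difference shows that the linear part of θ negates the discriminant form. Its graph therefore defines an integral unimodular overlattice of Λ₁⊕Λ₂, in which each summand is the complement of the other.

The same congruence shows that the characteristic vectors of this overlattice are the sums χ₁+χ₂ with θ[χ₁]=[χ₂]. By hypothesis, their norms are at least the rank n. By Elkies' theorem [E], a positive definite unimodular lattice with this property is Zⁿ. ∎

### 4.2 Definition of the lattices

Let w have a letters R and b letters L, and let ε=±1. Consider integer sequences s₀,…,s_{a+b} such that s_{a+b}=εs₀, and s_j=s_{j−1} whenever the jth letter of w is R. Associate to such a sequence the vector z∈Z^{a+b} with

$$z_j=\begin{cases}s_j&\text{if the $j$th letter is }R,\\ s_j-s_{j-1}&\text{if it is }L.\end{cases}$$

These vectors form a lattice Λ_L=Λ_L(w,ε) of rank b. Exchanging the roles of R and L defines a lattice Λ_R of rank a. We call these the *standard* embeddings.

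For z∈Λ_L and z′∈Λ_R we have z_jz′_j=s_js′_j−s_{j−1}s′_{j−1}, so z·z′=0. Both lattices are primitive, since integrality of z forces integrality of s. Hence they are each other's orthogonal complements. Write m_L and m_R for their functions on the common torsor.

Rotating w changes these embeddings only by a signed permutation of coordinates. So we may write w=R^{c₁}L⋯R^{c_b}L with c_i≥0. Then Λ_L is the group of integer sequences (t_i)_{i∈Z} with t_{i+b}=εt_i, and

$$|t|^2=\sum_{i=1}^b c_it_i^2+\sum_{i=1}^b(t_{i+1}-t_i)^2.\tag{4}$$

Let v_i be the sequence that equals 1 at i and vanishes at indices not congruent to i mod b. An *interval* is a vector ±(v_i+⋯+v_{i+ℓ−1}) with 1≤ℓ≤b. It is *long* if ε=−1 and ℓ=b.

An interval that is not long has all its standard coordinates in {0,±1}. A long interval has ±1 at every R, ±2 at one L, and 0 elsewhere, so its norm is a+4. All long intervals are congruent modulo 2Λ_L. The corresponding statements hold for Λ_R.

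**Lemma 4.2.** *Every t is a sum of intervals with no cancellation in any of the quantities t_i and t_{i+1}−t_i.*

*Proof.* Write t as the sum, over λ≥1, of the sequences sgn(t_i)·1_{|t_i|≥λ}. Each is obtained from t by applying an odd nondecreasing function, so there is no cancellation. Now split each of these sequences into its maximal runs of constant nonzero value. ∎

### 4.3 The exceptional class

Suppose ε=−1, and take long intervals v∈Λ_L and u∈Λ_R. Then v+u is an all-odd vector of norm a+b+8. Its class c₀ does not depend on the choices.

**Lemma 4.3.** *If ε=1, every class contains a cube vertex. If ε=−1, every class other than c₀ does.*

*Proof.* Let χ have minimal norm in its class, so that χ·v≤|v|² for every v∈Λ_L⊕Λ_R. Suppose |χ_j|≥3 for some j.

We use Tucker's theorem of the alternative: one of two orthogonally complementary subspaces of Rⁿ contains a nonnegative vector with positive jth coordinate. Apply it after changing coordinate signs according to χ, and then apply Lemma 4.2. We obtain an interval v, in Λ_L or Λ_R, with v_j≠0 and v_iχ_i≥0 for all i. Thus

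$$0\ge\chi\cdot v-|v|^2=\sum_i|v_i|\,(|\chi_i|-|v_i|).$$

The jth term is at least 2. A term can be negative only when |v_i|=2 and |χ_i|=1, and then it equals −2. So v is long, ε=−1, and equality holds. If l is the position with |v_l|=2, then l and j carry different letters, and

$$\chi_j=3v_j,\qquad\chi_l=v_l/2,\qquad\chi_i=v_i\ \text{ on the rest of the support of }v.\tag{5}$$

By symmetry, assume v∈Λ_L. The vector χ′=χ−2v is also minimal, and χ′_l=−3v_l/2. Apply (5) to χ′ and l. This gives a long interval u∈Λ_R such that u_l=−v_l/2, u_i=χ_i at the other L-positions, and u_q=2χ′_q at a single R-position q.

From 0=u·v=−2+u_qv_q we get χ′_q=v_q. But χ′_i=−v_i at every R-position other than j. Hence q=j and χ=v+u, so χ∈c₀. ∎

**Proposition 4.4.** *Let η∈{−1,0,1} and ε=(−1)^η. The d-invariant of M(h^η w) is isomorphic to m_L if η≥0, and to −m_R if η≤0.*

*If ε=1, then m_L+m_R=0. If ε=−1, then m_L+m_R equals 2 at c₀ and 0 elsewhere, and the long intervals are short characteristic covectors.*

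*Proof.* The double cover of B⁴ branched over a pushed-in checkerboard surface is a 2-handlebody whose intersection form is the Goeritz form [GL]. For the closure of w, this form is (4) with ε=1.

For hw, use (1) to replace the last L by x²yx². This replaces the term (t₁−t_b)² by

$$2t_1^2+2t_b^2-(t_1-t_b)^2=(t_1+t_b)^2,$$

which gives (4) with ε=−1. Mirroring exchanges R and L up to conjugation. So for η∈{0,1}, the manifolds M(h^η w) and −M(h^{−η}w) bound 2-handlebodies with the positive definite forms Λ_L and Λ_R.

The Ozsváth–Szabó inequality [OS1, Theorem 9.6] now gives, under the resulting identifications of torsors,

$$d(M(h^\eta w))\le m_L,\qquad -d(M(h^{-\eta}w))\le m_R.$$

Sum both inequalities over all classes and add them. If η=0, the left side is 0, and so is the right side by Lemma 4.3. If η=1, the left side is 2 by (F3). The right side is at most 2, by Lemma 4.3 and the equality |v+u|²=a+b+8.

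So equality holds everywhere. In particular, v+u is minimal in c₀, and hence v and u are short. ∎

### 4.4 Other embeddings

Let Λ^red be the orthogonal complement of the norm one vectors of Λ.

**Lemma 4.5.** *Suppose an embedding Λ_R(w,ε)⊂Zⁿ has the same set of projected cube vertices as the standard embedding. Then its orthogonal complement Λ′ satisfies (Λ′)^red≅Λ_L(w,ε)^red.*

*Proof.* Let f_j and g_i be the nonzero coordinate functionals of the standard embedding and the new one. Maximizing over cube vertices gives Σ|f_j|=Σ|g_i| on Λ_R⊗R. We also have Σf_j²=Σg_i².

For each primitive functional π, taken up to sign, write the f_j and g_i proportional to it as ±k_jπ and ±l_iπ, with k_j, l_i positive integers. The functions |π| fail to be differentiable along different hyperplanes, so they are linearly independent. Hence Σk_j=Σl_i for each π. It follows that

$$\sum_\pi\Big(\sum k_j(k_j-1)\Big)\pi^2=\sum_\pi\Big(\sum l_i(l_i-1)\Big)\pi^2.$$

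Unless the rank is one and ε=−1, every k_j equals 1, and so every l_i equals 1. In the remaining case there is a single π, one k_j equals 2, and the others equal 1. The same then holds for the l_i.

Thus the two embeddings agree up to a signed permutation and unused coordinates. Unused coordinates contribute only summands Z to the complement. ∎

**Lemma 4.6.** *Suppose Λ_L(w,−1) embeds in Zⁿ so that every short covector is the projection of a cube vertex. Then b≤3.*

*Proof.* Suppose χ·z=|z|² for some short χ. Then the ℓ¹-norm of z in Zⁿ is at least |z|², so its new coordinates lie in {0,±1}.

This applies when the standard coordinates of z lie in {0,±1}: take χ to be the projection of a standard cube vertex that agrees with z on its support. By Proposition 4.4, it also applies to the long interval W=v₁+⋯+v_b, with χ=W.

Assume b≥4. If i and j are distinct and not cyclically adjacent, apply this observation to v_i, v_j and v_i±v_j. It shows that v_i and v_j have disjoint supports in Zⁿ.

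Since v₁·v_b=1, some coordinate g has g(v₁)=g(v_b)=±1. Every j with 1<j<b is non-adjacent to at least one of 1 and b, so g(v_j)=0. Thus g(W)=±2, a contradiction. ∎

## 5. Recovering the word from its lattice

Primes will denote the data of a second word w′.

The second sum in (4) is always even. For t≠0, it vanishes only when ε=1 and t is constant. In particular, Λ_L has a norm one vector only when ε=1 and a=1, and then it has exactly one up to sign.

**Proposition 5.1.** *Suppose Λ_L(w,ε)≅Λ_L(w′,ε), and either ε=−1 or a,a′≥3. Then w and w′ agree up to rotation and reversal.*

*Proof.* Write w=R^{p₁}L^{q₁}⋯R^{p_r}L^{q_r} with all exponents positive. By the preceding remark and the hypothesis, a vector of norm 2 has t_i=0 whenever c_i>0. Conversely, v_i has norm 2 when c_i=0. So the norm 2 vectors span the root lattice ⊕A_{q_i−1}.

Project Λ_L orthogonally away from this span. This amounts to minimizing (4) over real values of the t_i with c_i=0, which is done by linear interpolation. The result is the rational lattice Λ̄ of integer sequences with t_{i+r}=εt_i and norm

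$$\sum_{i=1}^r p_it_i^2+\sum_{i=1}^r\frac{(t_{i+1}-t_i)^2}{q_i}.\tag{6}$$

Thus Λ_L determines Λ̄, its rank r, and the multiset of the q_i.

**The case r=1.** The form (6) determines p₁.

**The case r=2.** It suffices to recover the multiset {p₁,p₂}. A lattice with form αt₁²+βt₂²+γ(t₁−t₂)², where α,β,γ≥0, determines the multiset {α,β,γ}. Indeed, its minima on the three nonzero classes modulo 2 are the three pairwise sums.

For ε=1, this multiset is {p₁, p₂, 1/q₁+1/q₂}. For ε=−1, we may assume q₁≤q₂, and it is {p₁+2/q₂, p₂+2/q₂, 1/q₁−1/q₂}. Since the q_i are known, we recover {p₁,p₂} in both cases.

**The case r≥3.** Let u₁,…,u_r be the basis of Λ̄ analogous to the v_i. If ε=1, put u₀=u₁+⋯+u_r. Adapting a notion from [G2], call a nonzero vector *breakable* if it equals z+z′ with z,z′≠0 and z·z′≥−1.

By Lemma 4.2, which applies to any positive weights, every nonzero vector that is not an interval is breakable. Splitting off an end vertex shows that every interval of length at least 2 is breakable, except possibly ±u₀.

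We claim that each u_i with i≥1 is unbreakable. Expand z·(u_i−z) using (6). Every term is nonpositive, because the linear forms in (6) take values 0 or ±1 on u_i.

* Suppose z_j≠0 for some j≢i. The p_j-term is at most −1. Choose a neighbour j′≢i of j. Either the p_{j′}-term or the difference term between j and j′ is negative. So the total is less than −1.
* Otherwise z=λu_i with λ≠0,1, and the total is at most −2|u_i|²<−1.

So the unbreakable vectors are ±u₁,…,±u_r and possibly ±u₀. Form a graph on these pairs, joining non-orthogonal pairs by an edge weighted by the absolute value of their inner product. It is an r-cycle with weights 1/q_i, possibly together with a hub u₀ whose spokes have weights p_i.

Suppose the isometry carries the cycle for w to the cycle for w′. The edge weights and the norms |u_i|²=p_i+1/q_{i−1}+1/q_i then identify the two words up to rotation and reversal.

Otherwise it carries a cycle vertex to the hub. Comparing degrees gives r=3, so the graph is K₄. Say u₁ corresponds to the hub for w′. Edges at a hub have weight at least 1, and the other edges have weight at most 1. Hence the edges 02, 03, 12 and 13 all have weight 1. The transposition (01) therefore preserves weights. Composing with it gives a weighted isomorphism that takes hub to hub, and this again identifies the words. ∎

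## 6. Proof of Theorem 3.2

Let γ and γ′ be cores with isomorphic d-invariants. Their manifolds have the same order Δ of first homology.

### 6.1 The case Δ≤4

Suppose Δ=p≤3. The cores are the four braids x^{±p}y^{±1}, together with h²x⁻ᵖy⁻¹ and h⁻²xᵖy.

The first four give U_{±p}, whose d-invariants have absolute value at most 1/2. By Theorem 3.1, the last two have exactly one value outside this range, namely (9−p)/4 and −(9−p)/4 respectively. The values for U₃ are 1/2, −1/6, −1/6, which differ from those for U₋₃. So only the listed coincidences occur.

Suppose Δ=4. The cores are hy^{k−2} and h⁻¹y^{k+2}, which give P_k, and x⁴y⁻¹, x⁻⁴y and x²y⁻², which give P₁, P₋₁ and P₀. The d-invariants of P_k are

$$\tfrac{k+2}{4},\quad\tfrac{k-2}{4},\quad0,\quad0.$$

For k=0 and k=1, these are the values for RP³#RP³ and U₄. For k≥2, P_k is up to orientation the boundary of the D_{k+2} plumbing, so the values follow from [OS2, Corollary 1.5], with the sign fixed by Theorem 3.1. Negative k follow by mirroring.

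The sum of these values is k/2, so they determine k. By (1), the cores with a given k form one row.

### 6.2 The case Δ≥5, with equal types

Now γ=h^η w and γ′=h^{η′}w′ for words w and w′. After mirroring and exchanging them if necessary, (η,η′) is one of (0,0), (1,1), (1,0) and (1,−1).

Suppose η=η′. By Proposition 4.4, m_L(w)≅m_L(w′). Lemma 4.1 therefore glues Λ_L(w,ε) to Λ_R(w′,ε), with the same function m₁+m₂ as in the standard embedding for w′. By (P) and Lemma 4.5,

$$\Lambda_L(w,\varepsilon)^{\rm red}\cong\Lambda_L(w',\varepsilon)^{\rm red}.$$

If η=1, there are no norm one vectors, and Proposition 5.1 gives γ∼γ′.

If η=0, mirroring gives the same isometry statement for Λ_R. The ranks of (Λ_L^red, Λ_R^red) are

* (Δ−1, 1) if w=RL^Δ;
* (1, Δ−1) if w=R^ΔL;
* (b, a), with a,b≥2, otherwise.

In the first two cases the ranks determine the word. In the third, (a,b)=(a′,b′). If a≥3 or b≥3, apply Proposition 5.1 to Λ_L or Λ_R. If a=b=2, both words are rotations of RLRL, since R²L² has Δ=4. Thus γ∼γ′ in every case.

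### 6.3 The case Δ≥5, with different types

Now η=1 and η′≤0. Put ε′=(−1)^{η′}. Proposition 4.4 gives m_L(w,−1)≅−m_R(w′,ε′). By Lemma 4.1, (P) and Lemma 4.6, we have b≤3.

Write F(G) for the lattice of integral flows on a graph G. Formula (4) shows that Λ_L(w,−1)≅F(Θ), where Θ is as follows.

* If b=1, Θ is a cycle of length a+4.
* If b=2, Θ consists of two cycles, of lengths c₁+2 and c₂+2, sharing a vertex.
* If b=3, Θ consists of four paths with common endpoints, of lengths c₁+1, c₂+1, c₃+1 and 1. Here (4) equals Σ(c_i+1)t_i²+(t₁−t₂+t₃)².

In each case Θ is Eulerian, has a+4 edges, and has cycle rank b.

We use two results of Greene [G1, Theorem 1.2 and §1.3]. First, 2-edge-connected graphs G and G′ with m_{F(G)}≅m_{F(G′)} are *2-isomorphic*: there is a cycle-preserving bijection between their edge sets. Second, m_{F(G\*)}≅−m_{F(G)} when G\* is a planar dual of G. A 2-isomorphism preserves cycle rank, the property of being Eulerian, and the property of being bipartite.

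**Suppose η′=0.** Form a graph G′ as follows. Take a cycle with one edge for each R of w′. For each L, join the corresponding vertex of the cycle to a common hub. By construction, Λ_R(w′,1) is the cut lattice of G′. Hence Λ_L(w′,1)=F(G′), and m_{F(Θ)}≅m_{F(G′)}.

* If a′=1, delete the loop of G′. This leaves Δ parallel edges, with cycle rank Δ−1≥4. That contradicts b≤3.
* If b′=1, delete the hub. This leaves a Δ-cycle. Hence w′=R^ΔL and w=R^{Δ−4}L. By (1), the pair is x^Δy, x^Δy⁻¹.
* Otherwise G′ has no loops or bridges, and has cycle rank b′. So b′=b≤3. Since G′ is Eulerian, every vertex of its cycle meets an even number of spokes. Thus w′=RᵖL², and G′ consists of a p-cycle and a 2-cycle sharing a vertex. Comparing with Θ gives w=R^{p−2}L². By (1), the pair is xᵖy², xᵖy⁻².

**Suppose η′=−1.** By symmetry, a′≤3 and Λ_R(w′,−1)≅F(Θ′), where Θ′ is planar and Eulerian, with b′+4 edges and cycle rank a′.

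Then Θ is 2-isomorphic to a planar dual of Θ′. So Θ is bipartite, and a+4=b+a′≤6. An Eulerian bipartite graph has an even number of edges, so a=2 and b=a′=3. Bipartiteness also makes every c_i even. Hence w=R²L³, and symmetrically w′=R³L². This is the row L(10,3).

This proves Theorem 3.2, and with it Theorem C. ∎

## 7. Theorem A for rational homology spheres

We need one more published result.

**Theorem 7.1** (Ichihara–Ito–Saito [IIS]). *Let K be an alternating knot of genus one. If S³_r(K)≅−S³_{r′}(K) for distinct slopes r and r′, then K is amphichiral or is a trefoil.*

Write φ=h^{2n}γ and ψ=h^{2n′}γ′ as in §3, and suppose M(φ)≅M(ψ). By (F1) and Theorem 3.2, the cores γ and γ′ are ∼-equivalent or lie in one row. If κ=0, then n=n′=0 by (F2), and we are done.

Suppose κ≠0. Then s₀ is the only Spinᶜ structure with nonzero HF_red, so the homeomorphism preserves it. Hence D(γ)=D(γ′).

If γ∼γ′, their exponent sums agree, and therefore so do their types. Then (F2) gives n=n′, so φ∼ψ.

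Otherwise γ and γ′ are distinct entries of one row. Their types cannot be 1 and −1, since (F2) would then give κ opposite signs. Up to order and mirroring, the remaining pairs are these:

| γ, γ′ | Types | D(γ), D(γ′) |
|---|---|---|
| x²y⁻¹, x⁻²y | 0, 0 | 1/4, −1/4 |
| x²y, x⁻²y | 1, 0 | 1/4, −1/4 |
| xᵖy², xᵖy⁻², p≥2 | 1, 0 | p/4, (p−2)/4 |
| xᵖy, xᵖy⁻¹, p≥1 | 1, 0 | (p−1)/4, (p−1)/4 |

Only the last pair has D(γ)=D(γ′). For it, (F2) gives n≥1 and n′=−n. By (3), S³_p(K_n)≅−S³_{−p}(K_n).

The knot K_n has determinant 4n+1, so it is not a trefoil. By Theorem 7.1 it is amphichiral, and therefore n=1. This is the row E_p. ∎

## 8. Theorem A when b₁>0

Here φ and ψ are conjugate to h^{2n}yᵐ and h^{2n′}y^{m′}. Since H₁(M(φ))=Z⊕Z/m, we have |m|=|m′|.

If n=0, then M(φ)=(S¹×S²)#U_m.

Suppose n≠0, and cut M(φ) along the torus swept out by the twist curve of y. The result Σ is obtained from (pair of pants)×S¹ by one Dehn filling. Use section–fibre coordinates (s_i,f) on the three boundary tori. Up to a global sign convention, the filling slope is ns₀+f. On each of the other two tori, the fibre from the opposite side has slope ms_i+f.

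Thus Σ is Seifert fibered over an annulus with one cone point of order |n|, and M(φ) is aspherical. If |n|=1, then M(φ) is a torus bundle. If |n|≥2, its fundamental group is not solvable. So the cases n=0, |n|=1 and |n|≥2 are topologically distinct.

**The case n=0.** Uniqueness of prime decomposition gives U_m≅U_{m′}. So m=m′ or |m|≤2. This gives the rows S¹×S² and (S¹×S²)#RP³.

**The case n≠0 and m=0.** The manifold is Seifert fibered over a torus, with Euler number 1/n up to a fixed sign. This is an invariant of the oriented manifold, so n=n′.

**The case |n|≥2 and m≠0.** The cutting torus is the JSJ torus, and Σ has a unique Seifert fibration. Fill both boundary tori of Σ along the fibres from the opposite sides. This canonically produces an oriented Seifert fibration with three marked fibres, whose unnormalized invariants are 1/n, 1/m, 1/m.

Hence |n|, the residues of 1/n and 1/m modulo 1, and the sum 1/n+2/m are invariants of M(φ). If (n′,m′)≠(n,m), the sum forces (n′,m′)=(−n,−m) and m=−2n. But 1/m≡−1/m mod 1 forces |m|≤2, a contradiction.

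**The case |n|=1 and m≠0.** By (2), M(φ) is the torus bundle with monodromy xᵐy⁻ⁿ, of trace 2+mn. It has b₁=1, so its fibration is unique. The oriented manifold therefore determines the monodromy in SL₂(Z) up to conjugation and word reversal.

The trace gives (n′,m′)=±(n,m). If the sign is negative, we may assume n=−1. Then xᵐy is equivalent in SL₂(Z) to its mirror. The exponent sum modulo 12 is invariant, so m≡−1 mod 6. In particular, m≤−1 or m≥5.

For m≤−1, the two monodromies are conjugate to RL^{|m|} and R^{|m|}L. For m≥5, they are conjugate to −R^{m−4}L and −RL^{m−4}. The cyclic word is a conjugacy invariant of a hyperbolic element of SL₂(Z), so m=−1 or m=5. These are the last two rows of the table.

This completes the proof of Theorem A. ∎

## 9. Proof of Theorem B

Distinct rows of the table give distinct oriented manifolds. For the lens spaces, the connected sums and the four rows with b₁>0, this is classical. The P_k with |k|≥2 have finite noncyclic fundamental group, and §6.1 distinguishes them from one another. The E_k with k≠0 are the only rational homology spheres in the table that are not L-spaces. They are distinguished by |H₁|=|k| and κ=−sgn k.

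Fix an orientation of M. By Theorem A, either the monodromies of its GOF-knots form at most one ∼-class, or they are exactly the entries of one row. In the first case, N(M)≤1.

In the second case, entries that are mirrors of each other give homeomorphic pairs (M,K). This gives the last column of the table as an upper bound, and settles the rows with N=1.

In all the other rows, M is a rational homology sphere. The fibration of a GOF-knot exterior is then unique, so (tr φ, |e(φ)|) is an invariant of the pair (M,K). For U₄ it takes the three values (−2,5), (6,3) and (−2,3), and the same holds for U₋₄. For P_k, the two entries have |e|=|k+4| and |e|=|k−4|, which differ. In each remaining row the trace takes two values.

So the last column of the table is exact, and Theorem B follows. ∎

## References

[B1] K. L. Baker, *Counting genus one fibered knots in lens spaces*, Michigan Math. J. 63 (2014); arXiv:math/0510391.

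[B2] K. L. Baker, *A cabling conjecture for knots in lens spaces*, Bol. Soc. Mat. Mex. 20 (2014); arXiv:1306.0596.

[Ba] J. A. Baldwin, *Heegaard Floer homology and genus one, one-boundary component open books*, J. Topol. 1 (2008); arXiv:0804.3624.

[BM] J. Birman and W. Menasco, *Studying links via closed braids III*, Pacific J. Math. 161 (1993).

[E] N. Elkies, *A characterization of the Zⁿ lattice*, Math. Res. Lett. 2 (1995).

[GL] C. McA. Gordon and R. A. Litherland, *On the signature of a link*, Invent. Math. 47 (1978).

[G1] J. E. Greene, *Lattices, graphs, and Conway mutation*, Invent. Math. 192 (2013); arXiv:1103.0487.

[G2] J. E. Greene, *The lens space realization problem*, Ann. of Math. 177 (2013).

[IIS] K. Ichihara, T. Ito and T. Saito, *Chirally cosmetic surgeries and Casson invariants*, Tokyo J. Math. 44 (2021).

[MZ] M. Mecchia and B. Zimmermann, *The number of knots and links with the same 2-fold branched covering*, Q. J. Math. 55 (2004).

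[Mo] K. Morimoto, *Genus one fibered knots in lens spaces*, J. Math. Soc. Japan 41 (1989).

[Mu] K. Murasugi, *On closed 3-braids*, Mem. Amer. Math. Soc. 151 (1974).

[OS1] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).

[OS2] P. Ozsváth and Z. Szabó, *On the Floer homology of plumbed three-manifolds*, Geom. Topol. 7 (2003).

[S] N. Sekino, *Genus one fibered knots in 3-manifolds with reducible genus two Heegaard splittings*, arXiv:1704.08892.
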